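\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Optimal Rates and Critical Data in the Zero Inertia Limit
of the Generalized Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}

Brenier \cite{Br} proved that, for coercive dissipation and smooth data, the
weak solutions of the Generalized Navier-Stokes-Boussinesq (GNSB) equations
with inertia $\e$ converge at rate $\sqrt\e$ to the solution of the
inertialess system, as long as the latter is smooth. We show that the exact
rate is $\e$ and, in the viscous case, we find the exact Lebesgue class of data
for which it holds.

In every dimension $d\ge2$, if the transported field is initially in $L^d$ and
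the velocity in $L^2$, the trajectories and velocities of all weak solutions
converge at rate $\e$ on every bounded time interval, although the limit
velocity need not be Lipschitz. For $d=2$ this covers all data of finite
energy. For $d\ge3$ the exponent cannot be lowered: for a datum lying in every
$L^p$ with $p<d$, the limit exists and is unique, but is approached more slowly
than any power of $\e$.

Finally, under the Cullen-Purser convexity condition, we remove the coercivity
assumption and get the sharp rate $\e/(\kappa+\sqrt\e)$ for all friction
coefficients $0\le\kappa\le1$.

\section{The zero inertia limit of the GNSB equations}

In this section we describe the problem, review what is known, and find the
optimal rate for smooth data.

\subsection{The model and earlier results}

The GNSB equations of \cite{Br} couple a velocity $v(t,x)\in\mathbb R^d$ with a
transported field $y(t,x)\in\mathbb R^m$:
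\begin{equation}\label{GNSB1}
\e(\partial_tv+v\cdot\nabla v)+Kv+\nabla p=F(x,y),\qquad\nabla\cdot v=0,
\end{equation}
\begin{equation}\label{GNSB2}
\partial_ty+v\cdot\nabla y=G(x,y).
\end{equation}
The dissipative operator $K$ is typically $I$ or $-\Delta$. The zero inertia
equations are obtained by setting $\e=0$. For $m=1$, $F=ye_d$, $G=0$, they are
the incompressible porous media equation ($K=I$) and the Stokes-transport
system ($K=-\Delta$). For $m=d$, $F=y$, $G=0$, they are the
Angenent-Haker-Tannenbaum (AHT) model of Optimal Transport \cite{AHT}.

Theorem 2.2 of \cite{Br} justifies the limit $\e\to0$ on the torus when
$K\ge\alpha>0$ and the data are smooth. Its proof gives
$y^\e-y=O(\sqrt\e)$ in $L^\infty_tL^2_x$. The result is local in time, and
global when $d=2$ and $K=-\Delta$. Brenier and Cullen \cite{BC} later obtained
the rate $\sqrt\e$ when the limit has no dissipation and has a smooth,
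uniformly convex potential.

For the classical Boussinesq force with thermal diffusion, the rate $\e$ and
the initial layer are due to Wang \cite{Wa}. Without diffusion, the viscous
limit has been obtained by compactness, with no rate, by Lazar, Xue and Yang
\cite{LXY} on $\mathbb T^2$ for bounded temperatures, and by Miao and Yang
\cite{MY} on $\mathbb R^3$ for temperatures in $L^1\cap L^6$. For $K=I$, the
limit near a stable stratification is treated in \cite{BCP,BiC}.

The Stokes-transport system in the whole space is known to have unique
solutions down to the critical integrability $L^d$ \cite{MS,In,Co}. At this
endpoint the velocity is not Lipschitz in general, and the stability estimate
of Mecherbet and Sueur \cite{MS} is of H\"older type, with exponent $e^{-Ct}$.
This suggests a rate of convergence that deteriorates with time. Our main
results are that the full rate $\e$ survives in $L^d$ for all times (Theorem
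\ref{main}), and that no algebraic rate survives below $L^d$ (Theorem
\ref{slow}).

\subsection{Weak solutions}

Throughout, $d\ge2$, $\e\le1$, and $D$ is the torus $\mathbb T^d$ or a smooth
bounded domain of unit volume. We only assume $F$ and $G$ to be globally
Lipschitz. We write $\|\cdot\|_q$ for the norm of $L^q(D)$,
$\|\cdot\|=\|\cdot\|_2$, $\la\cdot,\cdot\ra$ for the $L^2$ product, and $q'$
for the conjugate exponent.

Let $H$ be the space of divergence free $L^2$ fields parallel to the boundary,
$\mathbb P$ the projection onto $H$, and $V\subset H$ the form domain of $K$.
When $K=-\Delta$, we impose the no-slip condition in a bounded domain. On the
torus we then restrict $H$ to fields of zero mean, the mean force being
absorbed by $\nabla p$. In both cases $-\Delta$ is coercive.

We use the weak solutions of \cite{Br}. The pair $(y,v)$ is weakly continuous
in time with values in $L^2\times H$, it starts from $(y^0,v^0)$,
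$v\in L^2_tV$, and
\begin{equation}\label{weak1}
\e\frac d{dt}\la v,\psi\ra+\la Kv,\psi\ra
=\e\la v,(\partial_t+v\cdot\nabla)\psi\ra+\la F(x,y),\psi\ra,
\end{equation}
\begin{equation}\label{weak2}
\frac d{dt}\la y,\chi\ra
=\la y,(\partial_t+v\cdot\nabla)\chi\ra+\la G(x,y),\chi\ra,
\end{equation}
\begin{equation}\label{energy}
\frac12\frac d{dt}(\e\|v\|^2+\|y\|^2)+\la Kv,v\ra
\le\la F(x,y),v\ra+\la G(x,y),y\ra,
\end{equation}
for all $\psi,\chi$ smooth up to the boundary with $\psi(t)\in V$. Differential
inequalities are understood in the sense of distributions, initial values
included. They can therefore be integrated from $t=0$ and from almost every
later time. For $\e=0$ there is no initial condition on $v$. For $K=-\Delta$,
global weak solutions are provided by Leray's method (\cite[Theorem 2.1]{Br},
\cite{Li}). Our estimates apply to all of them.

\subsection{The optimal rate for smooth data}

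Inserting the initial layer in the relative energy argument of \cite{Br}
already doubles the exponent.

\begin{Theorem}\label{smooth}
Let $D=\mathbb T^d$ and let $K\ge\alpha>0$ be a Fourier multiplier with a
scalar symbol of polynomial growth. Let $(y,v)$ be a Lipschitz solution of the
zero inertia equations on $[0,T]\times D$. Assume that $v^0-v(0)\in H$ is
smooth and set $\omega(s)=e^{-sK}(v^0-v(0))$. Then every weak solution
$(y^\e,v^\e)$ with data $(y(0),v^0)$ satisfies
$$
\|y^\e-y\|_{L^\infty(0,T;L^2)}+\|v^\e-v-\omega(t/\e)\|_{L^2(0,T;V)}\le C\e .
$$
\end{Theorem}

\subsubsection*{Proof}
By Fourier series, $\|\omega(s)\|_{W^{1,\infty}}\le Ce^{-\alpha s}$. Set
$\tilde v=v+\omega(t/\e)$, $w=v^\e-\tilde v$, $z=y^\e-y$ and
$E=\frac12(\e\|w\|^2+\|z\|^2)$, so that $E(0)=0$. By mollification,
$\tilde v$ and $y$ are admissible in (\ref{weak1},\ref{weak2}). Subtracting
these two identities from (\ref{energy}), we get
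\begin{align}
\frac{dE}{dt}+\la Kw,w\ra\le{}&
\la F(x,y^\e)-K\tilde v-\e(\partial_t+v^\e\cdot\nabla)\tilde v,w\ra\nonumber\\
&+\la G(x,y^\e)-(\partial_t+v^\e\cdot\nabla)y,z\ra .\label{relative}
\end{align}
Now $\e\partial_t\tilde v+K\tilde v=\mathbb PF(x,y)+\e\partial_tv$ and
$(\partial_t+v^\e\cdot\nabla)y=G(x,y)+(w+\omega)\cdot\nabla y$. The right-hand
side is thus at most
$$
C\big(\|z\|\|w\|+\e\|w\|+\e\|w\|^2+\|z\|^2+e^{-\alpha t/\e}\|z\|\big).
$$
Using $K\ge\alpha$ and $\|z\|\le(\|z\|^2+\e^2)/\e$, we obtain
$$
\frac{dE}{dt}+\frac12\la Kw,w\ra\le C(1+\e^{-1}e^{-\alpha t/\e})(E+\e^2).
$$
The integral of the coefficient over $[0,T]$ is bounded independently of $\e$,
and Gronwall's lemma concludes the proof.

\subsubsection*{Remark: the rate is optimal for each $K$}
Take $F=G=0$, $y^0=\sin2\pi x_1$ and $v^0=\sin(2\pi x_2)e_1$, with
$Kv^0=\mu v^0$. The limit is $(y^0,0)$, while
$$
v^\e=e^{-\mu t/\e}v^0,\qquad
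y^\e=y^0\big(x-\e\mu^{-1}(1-e^{-\mu t/\e})v^0(x)\big).
$$

\subsubsection*{Remark: for $K=I$, Lipschitz cannot be replaced by $W^{1,p}$}
Take $d=m=2$, $F=y$, $G=0$, and use a complex coordinate $x$ near a point of
the torus, with $r=|x|$. Let $\chi(r)$ be a cutoff equal to $1$ near $0$, and
let $g=\chi\log^2r$. The field $y^0=-gx$ is a gradient and lies in $W^{1,p}$
for all finite $p$. So $(y^0,0)$ solves the zero inertia equations. A weak
solution of the GNSB equations with $v^0=\chi\,ix$ is
$v^\e=\dot\theta\,ix$, $y^\e=-ge^{-i\theta}x$, where for each $r$
$$
\e\ddot\theta+\dot\theta=g\sin\theta,\qquad\theta(0)=0,\quad\dot\theta(0)=\chi.
$$
Where $\chi=1$ and $1\le g\le1/\e$, we have $|\dot\theta|\le g$. Comparison
with the linear equation gives $\theta\ge\frac\e2(e^{gt/3}-1)$ until $\theta$
reaches $1$. Let $r_\e=\exp(-2\sqrt{|\log\e|/T})$. For small $\e$ and
$r_\e/2<r<r_\e$, the angle therefore spends a time at least $1/(2g)$ in
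$[1/2,1]$ before $T$. Hence $\int_0^T\|y^\e-y^0\|^2dt\ge cr_\e^4$, which
excludes every algebraic rate.

\section{The viscous case with critical data}

In this section and the next one, $K=-\Delta$. Since $y$ will have no
derivatives, (\ref{relative}) is no longer available, and we compare
trajectories instead.

\subsection{Lagrangian coordinates}

We use the following consequence of the DiPerna-Lions theory \cite{DL}. Each
$v\in L^2(0,T;V)$ has a unique flow of measure preserving, almost everywhere
invertible maps $X(t,\cdot)$. A weakly continuous $y\in L^\infty_tL^2$ solves
(\ref{weak2}) if and only if $Y(t,a)=y(t,X(t,a))$ satisfies, for almost all
$a$,
\begin{equation}\label{lag}
\partial_tX=v(t,X),\quad\partial_tY=G(X,Y),\qquad X(0,a)=a,\quad Y(0,a)=y^0(a).
\end{equation}
We then call $(y,v)$ a \emph{transported pair}. On the torus, trajectories are
lifted to $\mathbb R^d$. From (\ref{lag}) we get
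\begin{equation}\label{dom}
1+|Y(t,a)|\le e^{Ct}(1+|y^0(a)|)
\end{equation}
and $\frac12\frac d{dt}\|y\|^2=\la G,y\ra$. For a weak solution,
(\ref{energy}) thus reduces to
\begin{equation}\label{kinetic}
\frac\e2\frac d{dt}\|v\|^2+\|\nabla v\|^2\le\la F(x,y),v\ra .
\end{equation}
With Poincar\'e's inequality, this gives on $[0,T]$, uniformly in $\e$,
\begin{equation}\label{apriori}
\|v(t)\|\le C,\qquad\int_0^t\|\nabla v\|^2ds\le C(t+\e).
\end{equation}

\subsection{A global convergence theorem}

Let $S=K^{-1}\mathbb P$ be the solution operator of the steady Stokes problem.
Let $\|\cdot\|_*$ be the norm dual to $W^{1,\infty}(D)$. We set
$$
q^*=\infty\ \ (d=2),\qquad q^*=6\ \ (d=3),\qquad q^*=\frac d{d-3}\ \ (d\ge4).
$$
Thus $1/q^*=\max(\frac12-\frac1d,1-\frac3d)$ and $q^*>d'$.

\begin{Theorem}\label{main}
Let $K=-\Delta$, $d\ge2$, $y^0\in L^d$ and $v^0\in H$.

1) The zero inertia equations have a unique global weak solution. It satisfies
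$y\in C^0_tL^d$ and $v\in C^0_tW^{2,d}$.

2) Let $T<\infty$ and $1\le q<q^*$. Every weak solution $(y^\e,v^\e)$ of the
GNSB equations with data $(y^0,v^0)$ satisfies
$$
\sup_{t\le T}\big(\|X^\e-X\|_q+\|Y^\e-Y\|_q+\|y^\e-y\|_*\big)
+\int_0^T\|v^\e-v\|_q\,dt\le C\e,
$$
where $C$ depends only on $D,F,G,q,T$ and on bounds for $\|y^0\|_d$ and
$\|v^0\|$. Moreover $y^\e\to y$ in $C^0([0,T],L^d)$.

3) The rate is attained whenever $v^0\ne v(0)$:
$$
\liminf_{\e\to0}\ \frac1\e\sup_{t\le T}\|X^\e-X\|_1\ge\|S(v^0-v(0))\|_1>0.
$$
\end{Theorem}

The proof relies on four classical estimates.

(a) $\|S\varphi\|_{W^{j+2,r}}\le C\|\varphi\|_{W^{j,r}}$ for $j\ge0$ and
$1<r<\infty$ \cite[Theorem IV.6.1]{Ga}. By interpolation, $C$ is locally
bounded in $r$.

(b) For $1<a\le b<\infty$ and $s>0$ (see \cite{Gi}),
$$
\|e^{-sK}\mathbb P\varphi\|_{W^{1,b}}
\le Cs^{-\frac12-\frac d2(\frac1a-\frac1b)}e^{-cs}\|\varphi\|_a .
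$$

(c) If $f\in W^{1,r}$ with $r>1$, then, for $x$ and $x'$ outside a null set,
$$
|f(x)-f(x')|\le|x-x'|\,(f^\sharp(x)+f^\sharp(x')),\qquad
\|f^\sharp\|_r\le C\|f\|_{W^{1,r}}.
$$
Here $f^\sharp$ is a multiple of the maximal function of the gradient of an
extension of $f$, and $C$ stays bounded as $r\to\infty$ \cite{Ha}.

(d) $\|f\|_n\le Cn^{1-1/d}\|f\|_{W^{1,d}}$ for $1\le n<\infty$
\cite[Section 7.8]{GT}.

\medskip
For $d'<q<q^*$ we define $r>1$ by $1/r=1/q+1/d$. By (a) and Sobolev's
inequality,
\begin{equation}\label{sob}
\|S\varphi\|_{W^{1,r'}}\le C\|\varphi\|_{q'},\qquad
\|v\|_q+\|v\|_{2r}\le C\|\nabla v\|\quad(v\in V).
\end{equation}
To a transported pair we associate its Stokes velocity $\bar v$ and its
\emph{defect} $e$:
$$
\bar v=SF(\cdot,y),\qquad e(t,a)=X(t,a)-a-\int_0^t\bar v(s,X(s,a))\,ds .
$$
The defect vanishes for solutions of the zero inertia equations. If
$y^0\in L^d$, then (\ref{dom}) and (a) bound $\bar v$ in
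$L^\infty(0,T;W^{2,d})$, independently of $v$. We show that weak solutions have
a defect of order $\e$, and that transported pairs depend on their defect in a
Lipschitz way.

\subsection{Removing the inertia by a change of unknown}

For the damped particle $\e\ddot x+\dot x=f$, the quantity $x+\e\dot x$ solves a
first order equation, as is familiar from the Smoluchowski-Kramers
approximation. Its counterpart here is $X+\e(Sv)(t,X)$.

\begin{Lemma}\label{defect}
Let $d'<q<q^*$. The defect of a weak solution of the GNSB equations is
$$
e(t)=\e\Big[Sv^0-(Sv)(t,X(t))+\int_0^tR(s,X(s))\,ds\Big],
$$
with $\|R\|_q\le C\|\nabla v\|^2$. In particular,
$\sup_{t\le T}\|e\|_q\le C\e$.
\end{Lemma}

\subsubsection*{Proof}
Let $u=Sv$. Testing (\ref{weak1}) with $S\varphi$ gives
$$
\e\partial_tu+v=\bar v+\e B,\qquad
\la B,\varphi\ra=\la v,v\cdot\nabla S\varphi\ra .
$$
By (\ref{sob}), $\|B\|_q\le C\|v\|_{2r}^2\le C\|\nabla v\|^2$.

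Next, $\|v\|_a+\|\nabla u\|_b\le C\|\nabla v\|$ as soon as
$\frac1a>\frac12-\frac1d$ and $\frac1b>\max(0,\frac12-\frac2d)$. These two
lower bounds add up to $1/q^*$. So H\"older's inequality gives
$\|v\cdot\nabla u\|_q\le C\|\nabla v\|^2$. We set $R=B+v\cdot\nabla u$.

We have $\partial_tu\in L^1_{t,x}$ and $u\in L^2_tV$. Therefore
$\partial_t[u(t,X)]=(\partial_tu+v\cdot\nabla u)(t,X)$. Indeed, this holds when
$u$ is mollified in $x$ (after extension by zero if $D$ is bounded), and each
term converges in $L^1$ because $X(t)$ preserves the measure. It follows that
$$
\partial_t[X+\e u(t,X)]=(\bar v+\e R)(t,X).
$$
We integrate in time. The last claim follows from (\ref{apriori}) and
$\|Sv\|_q\le C\|v\|$.

\subsection{Lipschitz stability at the critical exponent}

We compare flows in the spirit of Loeper \cite{Lo} and of Crippa and De Lellis
\cite{CD}. The unboundedness of $\nabla\bar v$ is paid for by a small loss of
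integrability instead of a loss in the rate. Constantin, Drivas and Elgindi
\cite{CDE} used such a trade for the inviscid limit in the Yudovich class. We
carry it out by an iteration of Ovsyannikov type.

\begin{Lemma}\label{stab}
Let $d'<q<\hat q<q^*$. Two transported pairs with the same datum $y^0\in L^d$
satisfy
$$
\sup_{t\le T}\big(\|X_1-X_2\|_q+\|Y_1-Y_2\|_q+\|\bar v_1-\bar v_2\|_q\big)
\le C\sup_{t\le T}\|e_1-e_2\|_{\hat q},
$$
where $C$ depends only on $D,F,G,q,\hat q,T$ and a bound for $\|y^0\|_d$.
\end{Lemma}

\subsubsection*{Proof}
Let $\rho=|X_1-X_2|+|Y_1-Y_2|$ and $A=\sup_t\|e_1-e_2\|_{\hat q}$. By
(\ref{lag}) and (\ref{sob}), $\sup_t\|\rho\|_{\hat q}$ is finite. Changing
variables,
\begin{align*}
\la F(\cdot,y_1)-F(\cdot,y_2),\psi\ra
={}&\int[F(X_1,Y_1)-F(X_2,Y_2)]\cdot\psi(X_1)\,da\\
&+\int F(X_2,Y_2)\cdot[\psi(X_1)-\psi(X_2)]\,da .
\end{align*}
In the last integral we use (c), (\ref{dom}) and
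$\frac1d+\frac1q+\frac1{r'}=1$. Since both flows preserve the measure,
\begin{equation}\label{force}
|\la F(\cdot,y_1)-F(\cdot,y_2),\psi\ra|\le C\|\rho\|_q\|\psi\|_{W^{1,r'}}.
\end{equation}
Taking $\psi=S\varphi$ and using (\ref{sob}), we get
$\|\bar v_1-\bar v_2\|_q\le C\|\rho\|_q$. The same holds for all exponents in
$[q,\hat q]$, with a uniform constant.

Let $q\le a<b\le\hat q$ and $\frac1n=\frac1a-\frac1b$. By (c) and (d),
\begin{equation}\label{loss}
\|\bar v_2(X_1)-\bar v_2(X_2)\|_a\le2\|\bar v_2^\sharp\|_n\|\rho\|_b
\le Cn^{1-1/d}\|\rho\|_b .
\end{equation}
The definition of the defect and the equation for $Y$ now give
$$
\|\rho(t)\|_a\le A+C\Big(\frac1a-\frac1b\Big)^{-(1-1/d)}
\int_0^t\|\rho(s)\|_b\,ds .
$$
Fix $1<\beta<d'$, so that $\nu=1-\beta(1-\frac1d)>0$. Define $q_0=q$ and
$1/q_{j-1}-1/q_j=cj^{-\beta}$, with $c$ chosen so that $q_j\to\hat q$. Then
$$
\|\rho(t)\|_{q_{j-1}}\le A+Cj^{1-\nu}\int_0^t\|\rho(s)\|_{q_j}ds .
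$$
After $J$ iterations,
$$
\|\rho(t)\|_q\le A\sum_{j<J}\frac{(CT)^j}{(j!)^\nu}
+\frac{(CT)^J}{(J!)^\nu}\sup_t\|\rho\|_{\hat q}.
$$
For every $T$ the series converges and the last term tends to zero as
$J\to\infty$. This proves the lemma.

\subsection{Proof of Theorem \ref{main}}

We use a simple fact, which follows from the density of Lipschitz functions.
If measure preserving maps $X_n$ converge to $X$ in $L^1$, then $X$ is measure
preserving, and $f(X_n)\to f(X)$ in $L^p$, uniformly for $f$ in a compact
subset of $L^p$, $p<\infty$.

\medskip\noindent
\emph{Existence and uniqueness.} Uniqueness follows from Lemma \ref{stab}. For
a transported pair with bounded velocity, differentiating
$\la\bar v,\varphi\ra=\int F(X,Y)\cdot(S\varphi)(X)\,da$ gives
\begin{equation}\label{dt}
\|\partial_t\bar v\|_d\le C(1+\|v\|_\infty).
\end{equation}
Given $h>0$, we build a transported pair step by step, with $v^h=0$ on $[0,h]$
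and $v^h(t)=\bar v^h(t-h)$ afterwards. The fields $v^h$ are bounded in
$W^{2,d}\subset L^\infty$. By (\ref{dt}) the defects are $O(h)$ in $L^d$. They
are also bounded, so they tend to zero in every $L^{\hat q}$.

By Lemma \ref{stab}, $(X^h,Y^h,\bar v^h)$ has a limit $(X,Y,v)$ in $C^0_tL^1$,
with $v\in L^\infty_t(W^{2,d}\cap V)$. By (\ref{dom}), $Y^h\to Y$ in
$C^0_tL^d$. The limit solves (\ref{lag}), so $X$ is the flow of $v$. The field
$y=Y\circ X^{-1}$ is weakly continuous and has a continuous $L^d$ norm, hence
belongs to $C^0_tL^d$. Moreover, uniformly in $t$,
\begin{equation}\label{strong}
\|y^h-y\|_d=\|Y^h-y(X^h)\|_d\le\|Y^h-Y\|_d+\|y(X)-y(X^h)\|_d\to0 .
\end{equation}
Thus $v=SF(\cdot,y)\in C^0_tW^{2,d}$, and $(y,v)$ is a weak solution, with
equality in (\ref{energy}).

\medskip\noindent
\emph{Rate for $X$, $Y$ and $y$.} We may assume $q>d'$. Lemmas \ref{defect}
and \ref{stab} give $\|X^\e-X\|_q+\|Y^\e-Y\|_q\le C\e$. Then
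$$
\|y^\e-y\|_*\le\|Y^\e-Y\|_1+C\|Y\|_d\|X^\e-X\|_{d'}\le C\e .
$$
The convergence in $C^0_tL^d$ follows as in (\ref{strong}).

\medskip\noindent
\emph{Rate for $v$.} For time independent $\psi$, the field $w=v^\e-v$
satisfies $\e\frac d{dt}\la w,\psi\ra+\la Kw,\psi\ra=\ell_t(\psi)$, where
$$
\ell_t(\psi)=\la F(\cdot,y^\e)-F(\cdot,y),\psi\ra
+\e\la v^\e,v^\e\cdot\nabla\psi\ra-\e\la\partial_tv,\psi\ra .
$$
By (\ref{sob},\ref{force},\ref{dt}),
$|\ell_t(\psi)|\le C\e(1+\|\nabla v^\e\|^2)\|\psi\|_{W^{1,r'}}$. Let
$r\le\tilde q<q$ and
$$
k(s)=s^{-\theta}e^{-cs},\qquad
\theta=\frac12+\frac d2\Big(\frac1r-\frac1{\tilde q}\Big)<1 .
$$
We use Duhamel's formula. The initial term is estimated by (b) with $a=b=2$,
and the source by duality, using (b) with $a=\tilde q'$ and $b=r'$:
$$
\|w(t)\|_{\tilde q}\le Ck(t/\e)
+C\int_0^tk\Big(\frac{t-s}\e\Big)(1+\|\nabla v^\e(s)\|^2)\,ds .
$$
Since $k$ is integrable, (\ref{apriori}) yields
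$\int_0^T\|w\|_{\tilde q}\,dt\le C\e$. The exponent $\tilde q$ can be taken
arbitrarily close to $q^*$, so 2) is proved.

\medskip\noindent
\emph{Lower bound.} By Lemma \ref{stab} and (\ref{loss}),
$\|\bar v^\e(X^\e)-v(X)\|_1\le C\e$. Lemma \ref{defect} and (\ref{apriori})
then give
$$
\big\|\e^{-1}(X^\e-X)(t)-Sv^0+(Sv^\e)(t,X^\e)\big\|_1\le C(t+\e).
$$
By 2), $(Sv^\e)(t,X^\e)\to(Sv)(t,X)$ in $L^1_{t,a}$. We average over
$0<t<t_0$, let $\e\to0$, and then let $t_0\to0$. This gives 3), since $S$ is
injective on $H$. The proof is complete.

\section{Loss of the rate below the critical exponent}

For $d=2$, Theorem \ref{main} covers all data of finite energy. In this section
we show that for $d\ge3$ it extends to no $L^p$ with $p<d$, even for the AHT
model with a smooth initial velocity.

\begin{Theorem}\label{slow}
Let $d=m\ge3$, $K=-\Delta$, $F=y$, $G=0$. There are a gradient field
$y^0\in\bigcap_{p<d}L^p$ and a smooth $v^0\in V$ with the following properties.

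1) The rest state $(y^0,0)$ is the only weak solution of the zero inertia
equations. Every family of weak solutions with data $(y^0,v^0)$ satisfies
$y^\e\to y^0$ in $C^0([0,T],L^p)$, for all $T$ and all $p<d$.

2) There are $\e_k\to0$ and $T_k\to0$ such that, for large $k$, every weak
solution with $\e=\e_k$ satisfies
$$
\min\big(\|y^\e(T_k)-y^0\|_*,\ \|X^\e(T_k)-{\rm id}\|_1\big)
\ge\exp\big(-4(\log|\log\e|)^3\big).
$$
In particular, no algebraic rate holds on any time interval.
\end{Theorem}

The datum is a superposition of unstable equilibria at widely separated scales.
The passage from linear to nonlinear growth follows the general scheme of Guo
and Strauss \cite{GS}, with a variational growth rate as in Rayleigh-Taylor
theory \cite{HG}. We carry it out in the energy space, so that it applies to
every weak solution.

\subsection{Construction of the data}

Assume $0\in D$. Fix $\Phi\in C_c^\infty(B_1)$ equal to $-|x|^2/2$ on
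$B_{1/2}$. Take $n_1$ large, $n_{k+1}=e^{2n_k}$, and set
$$
\lambda_k=e^{-n_k^2},\quad s_k=e^{2n_k},\quad\delta_k=e^{-n_k^3},\quad
\e_k=\exp(-e^{n_k}),
$$
$$
\phi_k=\sum_{j\le k}s_j\Phi(x/\lambda_j),\qquad y^0=\lim_k\nabla\phi_k .
$$
The gradient of the $j$-th term has $L^p$ norm $Cs_j\lambda_j^{d/p-1}$. So the
limit exists in $L^p$ for all $p<d$, and
$$
\tau_k:=\|y^0-\nabla\phi_k\|\le Cs_{k+1}\lambda_{k+1}^{1/2}\le e^{-s_k^2/3}.
$$
Define
$$
\sigma_k=\max\Big\{-\int D^2\phi_k\,\psi\cdot\psi\ :\ \psi\in V,\
\|\nabla\psi\|\le1\Big\}.
$$
Then $cs_k\le\sigma_k\le Cs_k$. For the lower bound, we use a rescaled test
field supported in $B_{\lambda_k/2}$, where
$D^2\phi_k\le-s_k\lambda_k^{-2}I$. For the upper bound, we use
$\|D^2\phi_k\|_{d/2}\le Cs_k$ and Sobolev's inequality.

By Rellich's theorem there is a maximizer $\psi_k$. It solves
$\sigma_k\psi_k=-S(D^2\phi_k\psi_k)$. Finitely many applications of (a) give
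$\|\psi_k\|_{C^j}\le\lambda_k^{-C_j}$ for each $j$. We also have
$\|\psi_k\|^2\ge\sigma_k/\|D^2\phi_k\|_\infty\ge c\lambda_k^2$. Hence
$$
v^0=\sum_k\pm\delta_k\psi_k
$$
is smooth. We give the $k$-th term the sign of the product of $\psi_k$ with the
sum of the previous terms. Then
\begin{equation}\label{seed}
|\la v^0,\psi_k\ra|\ge c\lambda_k^2\delta_k-C\delta_{k+1}.
\end{equation}

From now on $k$ is large, and we drop it from the notation. The letter
$\Lambda$ stands for $\lambda^{-C}$, where $C$ may change from line to line but
does not depend on $k$, on $\e$ or on the solution. Note that
$\sigma\le\Lambda$, $\e_k\le\delta^4$, $\tau\le\e_k^2$, and that
$\Lambda\delta^\gamma\to0$ as $k\to\infty$ for each $\gamma>0$.

\subsection{Linearization in the energy space}

Consider any weak solution with these data and $0\le\e\le1$. Set
$$
\xi=X-a,\qquad U(t)=\int_0^tv\,ds,\qquad N(t)=\int_0^t\|\nabla v\|\,ds .
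$$
With $2^*=2d/(d-2)$, we have $\|\nabla U\|\le N$ and $\|\xi\|_{2^*}\le CN$. By
(c), $\|v(X)-v\|_1\le CN\dot N$. Integrating in time, and interpolating between
$L^1$ and $L^{2^*}$, we get
\begin{equation}\label{xiU}
\|\xi-U\|_1\le CN^2,\qquad\|\xi-U\|\le CN^{1+\gamma},\qquad\gamma=\frac2{d+2}.
\end{equation}

The work of the force is $W(t)=\int_0^t\la y,v\ra\,ds=\int y^0\cdot\xi\,da$.
Since $\int\phi(a+\xi)\,da=\int\phi$, Taylor's formula gives
$$
\Big|\int\nabla\phi\cdot\xi+\frac12\int D^2\phi\,\xi\cdot\xi\Big|
\le\Lambda\int|\xi|^{2+\gamma}\le\Lambda N^{2+\gamma},
$$
because $\gamma\le1$ and $2+\gamma\le2^*$. With (\ref{xiU}) we deduce
$$
\Big|W+\frac12\int D^2\phi\,U\cdot U\Big|\le\Lambda N^{2+\gamma}+C\tau N .
$$
Set $\sigma'=\sigma+1$. By the definition of $\sigma$, as long as $N\le\delta$,
\begin{equation}\label{work}
-\Lambda N^2-C\tau^2\le W\le\frac{\sigma'}2N^2+C\tau^2 .
\end{equation}

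For $\chi\in V$ we have $\int\nabla\phi(X)\cdot\chi(X)\,da=0$, and therefore
\begin{equation}\label{test}
\Big|\la y,\chi\ra-\int[\nabla\phi(a)-\nabla\phi(X)]\cdot\chi(X)\,da\Big|
\le\tau\|\chi\| .
\end{equation}
For $\chi=\psi$, the integral differs from $-\int D^2\phi\,\xi\cdot\psi$ by at
most $\Lambda\|\xi\|^2$. Using (\ref{xiU}) and the equation of $\psi$, we find
\begin{equation}\label{mode}
|\la y,\psi\ra-\sigma\la\nabla U,\nabla\psi\ra|\le\Lambda N^2+C\tau .
\end{equation}

\subsection{Proof of Theorem \ref{slow}}

\emph{Upper bound on the growth.} For $t_1=0$ and for almost every $t_1>0$,
(\ref{kinetic}) gives
\begin{equation}\label{diss}
\int_{t_1}^t\dot N^2\le\frac\e2\|v(t_1)\|^2+W(t)-W(t_1),\qquad t\ge t_1 .
\end{equation}
We insert this and (\ref{work}) in the elementary inequality
$$
N(t)^2\le N(t_1)^2+\frac1{\sigma'}\int_{t_1}^t\dot N^2+\sigma'\int_{t_1}^tN^2 .
$$
The term $W(t)$ contributes $\frac12N(t)^2$, which is absorbed on the left. By
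Gronwall's lemma, as long as $N\le\delta$,
\begin{equation}\label{growth}
N(t)\le\Lambda\big(N(t_1)+\sqrt\e\,\|v(t_1)\|+\tau\big)e^{\sigma't}.
\end{equation}
Take $t_1=0$ and fix $T$. For large $k$ we have
$\Lambda\tau e^{\sigma'T}<\delta/2$. By continuity of $N$, it follows that
$N(T)\le\delta_k$ for all sufficiently small $\e\ge0$. As $k$ is arbitrary,
$N=0$ when $\e=0$, and $N(T)\to0$ as $\e\to0$. Since
$\|y^\e-y^0\|_p=\|y^0-y^0(X^\e)\|_p$, this proves 1).

\medskip\noindent
\emph{The initial layer.} Now let $\e=\e_k$ and $t_0=\e/\lambda$. By
(\ref{test}), $|\la y,v\ra|\le(\Lambda N+\tau)\|v\|$. So on $[0,t_0]$,
$$
\e\frac d{dt}\|v\|^2+\|\nabla v\|^2\le\Lambda(N(t_0)+\tau)^2 .
$$
The Cauchy-Schwarz inequality gives
$N(t_0)^2\le Ct_0\e+\Lambda t_0^2(N(t_0)+\tau)^2$, whence
$N(t_0)\le\Lambda\e$. Poincar\'e's inequality then gives
$$
\|v(t)\|^2\le Ce^{-ct/\e}+\Lambda\e^2\le\e\qquad\hbox{on }[t_0/2,t_0].
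$$
Define $T_k$ by $\e e^{\sigma T_k}=\delta^2$, so that $0<T_k\le Ce^{-n_k}$. We
apply (\ref{growth}) with $t_1\in[t_0/2,t_0]$, and use the continuity of $N$
and $\Lambda\delta^2<\delta$. Together with (\ref{diss}) for $t_1=0$, this
yields
\begin{equation}\label{sharp}
N(t)\le\Lambda\e e^{\sigma t}\le\Lambda\delta^2\ \hbox{ on }[0,T_k],\qquad
\int_0^{T_k}\dot N^2\le\Lambda\delta^4 .
\end{equation}

\medskip\noindent
\emph{Growth of the unstable mode.} Let
$M=\la\nabla U,\nabla\psi\ra+\e\la v,\psi\ra$. By (\ref{seed}),
$|M(0)|\ge\e\delta/\Lambda$. By (\ref{weak1}),
$\dot M=\la y,\psi\ra+\e\la v,v\cdot\nabla\psi\ra$. So (\ref{mode}) gives
$$
|\dot M-\sigma M|\le\Lambda(N^2+\tau+\e\dot N+\e\dot N^2).
$$
We multiply by $e^{-\sigma t}$ and integrate, using (\ref{sharp}):
$$
|e^{-\sigma T_k}M(T_k)-M(0)|\le\Lambda\e\delta^2\le\tfrac12|M(0)| .
$$
Hence $|M(T_k)|\ge\delta^3/\Lambda$. By (\ref{apriori}),
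$\e|\la v,\psi\ra|\le C\e$. Since $\la y^0,\psi\ra=0$, (\ref{mode}) and
(\ref{sharp}) give
$$
|\la y(T_k)-y^0,\psi\ra|=|\la y(T_k),\psi\ra|\ge\delta^3/\Lambda .
$$
This quantity is at most $\Lambda\|y(T_k)-y^0\|_*$. By (\ref{test}), it is also
at most $\Lambda\|\xi(T_k)\|_1+C\tau$. So both norms exceed
$\delta^4=e^{-4n_k^3}$. As $n_k=\log|\log\e_k|$, the proof is complete.

\subsubsection*{Remark: what is not settled}
The construction uses a vector valued $y$, and we do not claim the same result
for the scalar Boussinesq force. Nor do we decide whether, below $L^d$, some
family of weak solutions always converges.

\section{The limit without coercivity}

In this section, $D$ is a bounded domain, $m=d$, $F=y-x$ and $K=\kappa I$ with
$0\le\kappa\le1$. With $P=p+|x|^2/2$, the zero inertia balance reads
$$
y=\nabla P+\kappa v .
$$
For $\kappa=0$ we get the Generalized Hydrostatic Boussinesq equations of
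\cite{Br}, which the convergence theorem of that paper excludes.

\subsection{A rate for all friction coefficients}

As in \cite{BC}, we assume that a smooth solution with a convex potential is
given on $[0,T]$. Precisely, $\|v\|_{C^2_{t,x}}\le L$, and $P$ extends to
$[0,T]\times\mathbb R^d$ with $D^2P\ge L^{-1}I$, the first and second
$(t,x)$-derivatives of $\nabla P$ being continuous and bounded by $L$.

We call a weak solution \emph{renormalized} if $y^\e$ is bounded and
$$
\frac d{dt}\int f(t,x,y^\e)\,dx
=\int(\partial_tf+v^\e\cdot\nabla_xf+G\cdot\nabla_yf)(t,x,y^\e)\,dx
$$
for all $C^1$ functions $f$. Classical solutions are renormalized.

\begin{Theorem}\label{uniform}
Every renormalized weak solution with data $(y(0),v^0)$ satisfies
$$
\sup_{t\le T}\|y^\e-y\|\le C\Big(\e+\frac\e{\kappa+\sqrt\e}\,\|v^0-v(0)\|\Big),
$$
where $C$ depends only on $D,G,L,T$. The factor $\e/(\kappa+\sqrt\e)$ is
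optimal for all $0\le\kappa\le1$ and $0<\e\le1$.
\end{Theorem}

For $\kappa=0$ we recover the rate $\sqrt\e$ of \cite{BC}, and we improve it to
$\e$ when $v^0=v(0)$. We use the relative entropy of \cite{BC}, to which we add
a corrector.

\subsection{Proof of Theorem \ref{uniform}}

Let $w=v^\e-v$, $z=y^\e-y$, $w^0=w(0)$ and $A=\partial_tv+v\cdot\nabla v$.
Renormalization with $f=|y|^2$ isolates the kinetic part of (\ref{energy}). So,
as in (\ref{relative}),
\begin{equation}\label{kin2}
\frac\e2\frac d{dt}\|w\|^2+\kappa\|w\|^2
\le\la z,w\ra-\e\la A,w\ra+C\e\|w\|^2 .
\end{equation}
In the renormalized sense,
\begin{equation}\label{zeq}
(\partial_t+v^\e\cdot\nabla)z=G(x,y^\e)-G(x,y)-D^2P\,w-\kappa\,w\cdot\nabla v .
\end{equation}
Let $P^*$ be the Legendre transform of $P$ in $x$, and set
\begin{align*}
h(t,x,z)&=P(t,x)+P^*(t,\nabla P+z)-x\cdot(\nabla P+z)\\
&=\int_0^1(1-s)\,D^2P^*(t,\nabla P+sz)\,z\cdot z\,ds .
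\end{align*}
The second expression shows that $h$ is comparable to $|z|^2$ and that
$|\partial_th|+|\nabla_xh|\le C|z|^2$. The first gives $|\nabla_zh|\le C|z|$
and $\nabla_xh=D^2P\,\nabla_zh-z$. Writing $v^\e=v+w$, we deduce from
(\ref{zeq}) that
$$
\frac d{dt}\int h(t,x,z)\,dx\le-\la z,w\ra+C(\|z\|^2+\kappa\|w\|\|z\|).
$$
The corrector is the $C^1$ field $b=(D^2P)^{-1}A$. Again by (\ref{zeq}),
$$
\Big|\frac d{dt}\la b,z\ra+\la A,w\ra\Big|\le C(\|z\|+\|w\|\|z\|+\kappa\|w\|).
$$
For $C_0$ large, the quantity
$$
E=\frac\e2\|w\|^2+\int h\,dx-\e\la b,z\ra+C_0\e^2
$$
is comparable to $\e\|w\|^2+\|z\|^2+\e^2$. In its derivative, the terms
$\la z,w\ra$ and $\e\la A,w\ra$ cancel. The terms containing $\kappa\|w\|$ are
handled by Young's inequality and the friction. Thus
\begin{equation}\label{E}
\frac{dE}{dt}\le CE .
\end{equation}
This gives $\|z\|\le C(\e+\sqrt\e\|w^0\|)$, which is the claim when
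$\kappa\le C_1\sqrt\e$, for any fixed $C_1$.

Assume now $\kappa\ge C_1\sqrt\e$, with $C_1$ so large that the friction
absorbs the last term of (\ref{kin2}). Let $Z(t)=\sup_{s\le t}\|z(s)\|$. Then
$\e\frac d{dt}\|w\|^2+\kappa\|w\|^2\le C(Z+\e)^2/\kappa$, and so
\begin{equation}\label{wdecay}
\|w(t)\|\le e^{-\kappa t/(2\e)}\|w^0\|+C(Z(t)+\e)/\kappa .
\end{equation}
By (\ref{zeq}), $Z(t)\le C\int_0^t(\|w\|+Z)\,ds$. With
$\beta=\e+\e\|w^0\|/\kappa$, Gronwall's lemma gives $Z(t)\le C\beta$ for
$t\le\min(\kappa,T)$. If $T>\kappa$, then (\ref{wdecay}) gives on
$[\kappa/2,\kappa]$
$$
\e\|w\|^2\le2\e e^{-\kappa^2/(2\e)}\|w^0\|^2+C\frac\e{\kappa^2}\beta^2
\le C\beta^2 .
$$
So $E\le C\beta^2$ on this interval. We integrate (\ref{E}) from one of its
points, and the estimate is proved.

For optimality, let $D$ be a disc centred at $0$ in the complex plane, $G=0$,
$(y,v)=(x,0)$ and $v^0=ix$. Then $y^\e=e^{-i\theta}x$, $v^\e=\dot\theta\,ix$ is
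a classical solution, where
$$
\e\ddot\theta+\kappa\dot\theta+\sin\theta=0,\qquad
\theta(0)=0,\quad\dot\theta(0)=1 .
$$
The energy of this pendulum gives $|\dot\theta|\le1$, hence
$\e|\ddot\theta|\le\kappa+t$. Therefore $\dot\theta\ge1/2$ up to the time
$t_*=\e/(4(\kappa+\sqrt\e))$. It follows that
$\sup_{t\le T}\|y^\e-y\|\ge c\min(T,t_*)$, which ends the proof.

\end{document}
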